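\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short proofs for the thin one-phase problem]{Short proofs of free
boundary regularity for the thin one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of two theorems of De Silva and Savin on the thin
one-phase problem. The $C^{2,\alpha}$ regularity of Lipschitz free boundaries
is deduced from the flat case by a choice of scale and the Hopf lemma in a
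half-space, with no monotonicity formula and no dimension reduction. For
minimizers, an energy comparison with a translate shows directly that the free
boundary has locally finite $\cH^{n-1}$ measure. The same comparison classifies
the cones for $n=2$, which bounds the dimension of the singular set by $n-3$.
\end{abstract}
\maketitle

\section{Introduction}

The {\it thin one-phase} problem concerns the energy
\begin{equation}\label{E}
E(u,\Omega):=\int_\Omega|\nabla u|^2\,dX
+\cH^n\big(\{(x,0)\in\Omega:\ u(x,0)>0\}\big),
\end{equation}
where $\Omega\subset\R^{n+1}$ and $X=(x,y)\in\R^n\times\R$. The object of
interest is the free boundary
$$F(u):=\p_{\R^n}\{u(\cdot,0)>0\}\cap\Omega .$$
All domains below are symmetric in $y$, and all minimizers and solutions are
non-negative and even in $y$.

The problem is a lower dimensional version of the Bernoulli problem studied in
\cite{AC,C}. It goes back to Caffarelli, Roquejoffre and Sire \cite{CRS}, who
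established the basic estimates for minimizers. A Weiss formula for minimizers
is due to Allen and Petrosyan \cite{AP}. Flat free boundaries were shown to be
$C^{1,\alpha}$ by De Silva and Roquejoffre \cite{DR}, and $C^{2,\alpha}$ by
De Silva and Savin \cite{DS1}. Taking \cite{DS1} as their starting point,
De Silva and Savin proved two main theorems in \cite{DS2}. We reprove both from
the same starting point. The first one is about minimizers.

\begin{thm}\label{thm1}
The free boundary of a minimizer $u$ of $E$ has locally finite $\cH^{n-1}$
measure. Outside a relatively closed set $\Sigma_u$ it is locally a
$C^{2,\alpha}$ surface for every $\alpha<1$, and
$$\cH^s(\Sigma_u)=0\quad\text{for all $s\ge0$ with $s>n-3$.}$$
In particular $\Sigma_u$ is empty if $n\le2$.
\end{thm}

The second one is about viscosity solutions of the Euler--Lagrange equation
\begin{equation}\label{FB}
\begin{cases}
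\Delta u=0 &\text{in }\Omega\setminus\{(x,0):u(x,0)=0\},\\[2pt]
\displaystyle\lim_{t\to0^+}t^{-1/2}\,u(x_0+t\nu(x_0),0)=1
&\text{for }x_0\in F(u),
\end{cases}
\end{equation}
where $\nu$ is the inner unit normal of $\{u(\cdot,0)>0\}$.

\begin{thm}\label{thm2}
Suppose that $u$ solves \eqref{FB} in $B_1$ in the viscosity sense, that
$0\in F(u)$, and that $F(u)$ is the graph in the $e_n$ direction of an
$L$-Lipschitz function. Then, for each $\alpha<1$, the graph $F(u)\cap B_{1/2}$
is of class $C^{2,\alpha}$ with norm at most $C(n,L,\alpha)$.
\end{thm}

The proof of Theorem \ref{thm2} in \cite{DS2} extends the Weiss formula to
viscosity solutions, through an integration by parts around a free boundary that
is only Lipschitz. It then blows up to a cone, reduces dimensions until the cone
is smooth away from its vertex, and classifies such cones by induction and the
boundary Harnack inequality. This scheme is still in use; see \cite{DPR} for the
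Bernoulli problem. Engelstein, Fern\'andez-Real and Yu \cite{EFY} reach the
Weiss formula in another way, by proving that graphical solutions are
minimizers.

We need none of these steps. We keep the idea from \cite{DS2} of differentiating
$u$ along the steepest tangent direction of $F(u)$. Homogeneity serves there to
ensure that the steepest slope is attained at a smooth point, and a choice of
scale achieves the same. We pick points of an entire Lipschitz free boundary
where the slope is almost maximal, and rescale so that the flatness equals the
threshold of the flatness theorem. The limit is not a plane, but it is smooth
near the origin and has maximal slope there. The ordinary Hopf lemma in
$\{y>0\}$ excludes this. Stopping at the scale where flatness fails is a
familiar device. The closest argument known to us is in a recent preprint of
Zhang \cite[Section 4]{Z} on the fractional $p$-Laplacian, where a Liouville
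theorem is also proved by constructing a non-affine solution whose gradient
attains its Lipschitz constant.

In Theorem \ref{thm1} the main simplification is the bound on
$\cH^{n-1}(F(u))$. In \cite{DS2}, and in the extension \cite{EKPSS} to other
fractional orders, this bound comes at the end of the partial regularity theory,
by compactness and an iterated covering. We obtain it from one explicit
competitor, without flatness or blow-ups. Comparison with a cut-off translate is
an idea of Savin and Valdinoci \cite{SV}. It was applied to one-phase problems
with $n=2$ in \cite{DS2,RW}, and Cinti, Serra and Valdinoci \cite{CSV} used it
to bound the perimeter of stable nonlocal minimal surfaces. What we add is the
competitor \eqref{competitor}. For the dimension of $\Sigma_u$ we follow the
route of \cite{DS2}, in a shorter form.

Section 2 states the results of \cite{DS1} that we use. All of them are used in
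\cite{DS2} as well, and nothing proved in \cite{DS2} is assumed. Section 3
contains brief proofs of the standard properties of minimizers, and Theorem
\ref{thm1} is proved in Section 4. Section 5, which depends only on Section 2,
contains the proof of Theorem \ref{thm2}.

\section{Viscosity Solutions}

\subsection{Notation}
We identify $\R^n$ with $\{y=0\}$ and write $x=(x',x_n)$, $u(x)=u(x,0)$ and
$|A|=\cH^n(A)$ for $A\subset\R^n$. Balls of $\R^{n+1}$ are denoted by $B_r(X)$
and balls of $\R^n$ by $\cB_r(x)$. Positive constants $c,C$ depend only on $n$
unless we say otherwise. We set
$$Z(u):=\{x\in\Omega\cap\R^n:\ u(x)=0\},\qquad
U_0(t,y):=\operatorname{Re}\sqrt{t+iy}.$$
The rescaling
$$u_{x_0,r}(X):=r^{-1/2}u(x_0+rX),\qquad x_0\in\R^n,$$
preserves both minimizers and solutions.

\subsection{Definition and known results}
The definition and the quoted results are given in the form in which they are
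recalled in \cite[Section 2]{DS2}.

\begin{defn}
A continuous even function $v\ge0$ is a {\it comparison subsolution} if it is
$C^2$ and subharmonic outside $Z(v)$, the surface $F(v)$ is $C^2$, and at each
$x_0\in F(v)$
$$v(x_0+t\nu(x_0))=a(x_0)\sqrt t+o(\sqrt t)\quad\text{as }t\to0^+,
\qquad a(x_0)>1.$$
For a {\it comparison supersolution}, $v$ is superharmonic and $a(x_0)<1$.
A continuous even function $u\ge0$ is a {\it viscosity solution} of \eqref{FB}
if it is harmonic outside $Z(u)$, and no comparison subsolution (supersolution)
touches it from below (above) at a common free boundary point.
\end{defn}

\begin{thm}[Flat free boundaries, {\cite[Theorems 1.1 and 5.2]{DS1}}]\label{flat}
Let $u$ be a viscosity solution in $B_1$.

{\rm(a)} There is $\bar\eps=\bar\eps(n)>0$ such that, if
$$\cB_1\cap\{x_n\le-\bar\eps\}\subset Z(u)\subset\{x_n\le\bar\eps\},$$
then for all $\alpha\in(0,1)$ the set $F(u)\cap\cB_{1/2}$ is a $C^{2,\alpha}$
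graph with norm at most $C(n,\alpha)$.

{\rm(b)} Let $F(u)$ be a $C^1$ surface near $0\in F(u)$, with $\nu(0)=e_n$, and
let $\alpha\in(0,1)$. There are numbers $\Lambda,a,b$ and a symmetric matrix $M$
such that for all small $r$
$$V(X-\Lambda r^{2+\alpha}e_n)\le u(X)\le V(X+\Lambda r^{2+\alpha}e_n)
\quad\text{in }B_r .$$
Here $V(X)=\big(1+\frac a4\sqrt{t^2+y^2}+\frac b2t\big)U_0(t,y)$, and $t$ is the
signed distance from $x$ to the paraboloid $\{x_n=\frac12x'\cdot Mx'\}$.
\end{thm}

\begin{prop}[{\cite[Section 7]{DS1}}]\label{basic}
{\rm(a)} A viscosity solution in $B_2$ with $0\in F(u)$ satisfies $u\le C$ on
$\cB_1$ and $\|u\|_{C^{1/2}(B_1)}\le C(1+u(e_{n+1}))$.

{\rm(b)} If the $u_k$ are viscosity solutions, $u_k\to u$ locally uniformly, and
$\{u_k=0\}\to\{u=0\}$ locally in the Hausdorff distance, then $u$ is a viscosity
solution.

{\rm(c)} Let $w\in C^{1/2}(B_1)$ be even, non-negative and harmonic outside
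$Z(w)$, with $0\in F(w)$. If $w>0$ on $\cB_{1/2}(e_n/2)$, or $w=0$ on
$\cB_{1/2}(-e_n/2)$, then $w=aU_0(x_n,y)+o(|X|^{1/2})$ for some $a\ge0$.
\end{prop}

Theorem \ref{flat}(b) enters only through the following symmetry property.

\begin{cor}\label{sym}
Let $u$ be a viscosity solution, let $F(u)$ be $C^1$ near $0\in F(u)$, and let
$\tau\in\R^n$ be a unit vector tangent to $F(u)$ at $0$. Then
$$u(re_{n+1}+r\tau)-u(re_{n+1}-r\tau)=o(r^2)\quad\text{as }r\to0^+.$$
\end{cor}

\begin{proof}
Rotate so that $\nu(0)=e_n$, and let $X_\pm=re_{n+1}\pm r\tau$. The function $V$
is invariant under $x'\mapsto-x'$, so $V(X_+)=V(X_-)$. Since
$|\nabla V|=O(r^{-1/2})$ in $B_{r/2}(X_\pm)$, we have
$u(X_\pm)=V(X_\pm)+O(r^{3/2+\alpha})$. Take $\alpha=3/4$.
\end{proof}

\section{Preliminaries on Minimizers}

The facts in this section are known \cite{CRS,AP,DS2,EKPSS}, and the arguments
are adapted from those papers and from \cite{AC,W}. In particular, the use of
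the measure $\Delta u$ to obtain constants independent of $u$ comes from
\cite{EKPSS}.

We call $u\in H^1_{loc}(\Omega)$ a {\it minimizer} if $E(u,G)\le E(v,G)$
whenever $G\Subset\Omega$ is open and $v-u\in H^1_0(G)$. We omit $G$ when
comparing functions that agree outside a compact set, and we write
$\cD(\phi):=\int|\nabla\phi|^2\,dX$.

\begin{lem}[Optimal regularity]\label{holder}
A minimizer $u$ is continuous, subharmonic, and harmonic outside $Z(u)$. It
satisfies
\begin{equation}\label{orth}
\int\nabla u\cdot\nabla\phi=0\quad
\text{if $\phi\in H^1(\Omega)\cap C_c(\Omega)$ and $\phi=0$ on $Z(u)$.}
\end{equation}
If $\Omega=B_4$ and $u(0)=0$, then
$\|u\|_{C^{1/2}(B_2)}+\|\nabla u\|_{L^2(B_2)}\le C$.
\end{lem}

\begin{proof}
Subtracting a non-negative function from $u$ does not increase the second term
of $E$, so $\mu:=\Delta u$ is a non-negative measure. Let
$B_{2r}(X)\Subset\Omega$, and let $\eta$ be a standard cutoff in this ball with
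$\eta=1$ on $B_r(X)$. Comparison with $u+r^{1/2}\eta$ gives
$2r^{1/2}\int\eta\,d\mu\le Cr^n$, hence
$$\mu(B_r(X))\le Cr^{n-1/2}.$$
It follows that the Newtonian potential $P$ of the restriction of $\mu$ to a
compact set is $C^{1/2}$. Indeed, with $d=|X-Y|$, a sum over dyadic annuli gives
$$|P(X)-P(Y)|\le C\sum_{2^j\le4d}2^{j/2}+Cd\sum_{2^j\ge d}2^{-j/2}\le Cd^{1/2}.$$
Thus $u$ is continuous, and variations supported away from $Z(u)$ show that it
is harmonic there. Testing with $(\pm\phi-t)^+$ and letting $t\to0^+$ we get
\eqref{orth}. With $\phi=\eta u$ this reads
\begin{equation}\label{cacc}
\int\eta|\nabla u|^2=\frac12\int u^2\Delta\eta,\qquad\eta\in C_c^\infty(\Omega).
\end{equation}
For the last claim take $P$ with $\Delta P=\mu$ in $B_3$ and
$\|P\|_{C^{1/2}(B_3)}\le C$. The harmonic function $u-P$ is at least $-C$ in
$B_3$ and at most $C$ at the origin. We conclude by the Harnack inequality and
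\eqref{cacc}.
\end{proof}

We use two kinds of competitors repeatedly. First, let
$A\subset\R^n\cap\{u>0\}$ be measurable, and let
$\phi\in H^1(\Omega)\cap C_c(\Omega)$ agree with $u$ on $A\cup Z(u)$. By
\eqref{orth} we have $E(u-\phi)-E(u)\le\cD(\phi)-|A|$. Therefore
\begin{equation}\label{cap}
|A|\le\cD(\phi)\qquad\text{whenever $\phi=u$ on $A\cup Z(u)$.}
\end{equation}

Second, let $\psi$ be Lipschitz with compact support in $\Omega$, and let
$e\in\R^n$ satisfy $|e||\nabla\psi|\le1/2$. Define $u^e$ by
$$u^e(X+\psi(X)e)=u(X).$$
Write $\psi_e=e\cdot\nabla\psi$ and $u_e=e\cdot\nabla u$. The change of
variables has Jacobian $1+\psi_e$, both in $\R^{n+1}$ and in $\R^n$, and the
gradient of $u^e$ at $X+\psi(X)e$ is $\nabla u-u_e\nabla\psi/(1+\psi_e)$. Hence
$$E(u^e)-E(u)=\ell(e)+\int\frac{u_e^2|\nabla\psi|^2}{1+\psi_e}\,dX,$$
where
$$\ell(e):=\int\big(|\nabla u|^2\psi_e-2u_e\nabla u\cdot\nabla\psi\big)\,dX
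+\int_{\R^n\cap\{u>0\}}\psi_e\,dx.$$
Since $\ell$ is linear in $e$, minimality forces
\begin{equation}\label{inner}
\ell\equiv0,\qquad E(u^e)\le E(u)+2|e|^2\int|\nabla u|^2|\nabla\psi|^2.
\end{equation}

\begin{lem}[Non-degeneracy and density]\label{nondeg}
Let $u$ be a minimizer in $\Omega$, and let $x_0\in\R^n$.

{\rm(a)} If $B_r(x_0)\subset\Omega\setminus Z(u)$, then $u(x_0)\ge cr^{1/2}$.

{\rm(b)} If $x_0\in F(u)$ and $B_{4r}(x_0)\subset\Omega$, then
$$\sup_{\cB_r(x_0)}u\ge cr^{1/2},\qquad|\cB_r(x_0)\setminus Z(u)|\ge cr^n,
\qquad|\cB_r(x_0)\cap Z(u)|\ge cr^n.$$
\end{lem}

\begin{proof}
Let $x_0=0$ and $r=1$. For (a), take a cutoff $\eta$ in $B_{1/2}$ with $\eta=1$
on $B_{1/4}$. By \eqref{cap} and the Harnack inequality,
$|\cB_{1/4}|\le\cD(\eta u)\le Cu(0)^2$.

For (b), pick $q\in\cB_{1/4}$ with $u(q)>0$. Let $\bar x$ maximize
$u(x)-|x-q|^2$ over $\overline{\cB_1}$, so that $m:=u(\bar x)>|\bar x-q|^2$. We
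claim that $m\ge c$. We may assume $m<1/16$, and then $|\bar x|<1/2$. For a
large $K=K(n)$ the superharmonic function
$$m+|x-q|^2-|\bar x-q|^2+K\big(|x-\bar x|^2+2n(2y-y^2)\big)$$
lies above $u$ on the boundary of $B_1\cap\{y>0\}$. Hence
$u(X)\le m+C|X-\bar x|$ in $B_1$. Let $d=\dist(\bar x,Z(u))<1/2$. By (a),
$d\le Cm^2$. The H\"older bound at the nearest point of $Z(u)$ then shows that
$u\le m/2$ on a fixed fraction of $B_d(\bar x)$. The mean value property in this
ball gives $m\le(1-c)m+Cd$. Thus $m\le Cd\le Cm^2$, and the claim follows.

The second inequality follows from the first and the H\"older bound. For the
third, let $h\ge u$ be the harmonic replacement of $u$ in $B_1$. The first
inequality with $r=1/2$ and the Harnack inequality give $h\ge c$ in $B_{1/2}$.
So $h-u\ge c/2$ in a ball of fixed radius about $0$. By the Poincar\'e
inequality and minimality,
\[c\le\int_{B_1}|\nabla(h-u)|^2=\int_{B_1}\big(|\nabla u|^2-|\nabla h|^2\big)
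\le|\cB_1\cap Z(u)|.\qedhere\]
\end{proof}

\begin{lem}[Compactness]\label{compact}
Let $u_k$ be minimizers in $B_{R_k}$, with $R_k\to\infty$ and $0\in F(u_k)$. A
subsequence converges, locally uniformly and in $H^1_{loc}$, to a minimizer $u$
in $\R^{n+1}$. Limits of points of $F(u_k)$ belong to $F(u)$, and each compact
subset of the interior of $Z(u)$ in $\R^n$ lies in $Z(u_k)$ for large $k$.
\end{lem}

\begin{proof}
Lemma \ref{holder} gives locally uniform and weak $H^1_{loc}$ convergence. The
limit is harmonic outside $Z(u)$, so it satisfies \eqref{cacc} too, and the
convergence is strong. The claim on $F(u_k)$ follows from Lemma \ref{nondeg}(b).
If $u=0$ on $\cB_{2r}(x)$, then for large $k$ the ball $\cB_r(x)$ misses
$F(u_k)$, and by Lemma \ref{nondeg}(a) it lies in $Z(u_k)$.

Let $v-u\in H^1_0(B_R)$, and let $\eta$ be a cutoff in $B_{R'}$ with $\eta=1$ on
$B_R$. Comparing $u_k$ with $\eta v+(1-\eta)u_k$ we find
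$$E(u,B_{R'})\le\liminf E(u_k,B_{R'})\le E(v,B_{R'})+|\cB_{R'}\setminus\cB_R|.$$
Letting $R'\downarrow R$ shows that $u$ is a minimizer.
\end{proof}

A {\it blow-up} of $u$ at $x_0\in F(u)$ is a limit of $u_{x_0,r_k}$ with
$r_k\to0$. A {\it minimal cone} is a minimizer $U$ in $\R^{n+1}$, homogeneous of
degree $1/2$, with $0\in F(U)$.

\begin{lem}[Weiss formula]\label{weiss}
Blow-ups of minimizers are minimal cones.
\end{lem}

\begin{proof}
Let $x_0=0$ and $f(r)=E(u,B_r)$. For a.e.\ $r$, comparison with the
$1/2$-homogeneous extension of $u|_{\p B_r}$ gives
$$f(r)\le\frac rn\Big(f'(r)-\int_{\p B_r}\Big((\p_ru)^2-\frac{u^2}{4r^2}\Big)\Big).$$
So the locally absolutely continuous function
$\Phi(r)=r^{-n}f(r)-\frac12r^{-n-1}\int_{\p B_r}u^2$ satisfies
$\Phi'(r)\ge r^{-n}\int_{\p B_r}(\p_ru-\frac u{2r})^2$. By Lemma \ref{holder},
$\Phi$ is bounded near $0$. Therefore
$$\int_{B_r}|X|^{-n-2}\big(X\cdot\nabla u-\tfrac12u\big)^2\,dX\to0
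\quad\text{as }r\to0.$$
This integral is scale invariant, so every blow-up $U$ satisfies
$X\cdot\nabla U=U/2$.
\end{proof}

\begin{lem}\label{visc}
There is $\kappa=\kappa(n)>0$ such that $u/\kappa$ is a viscosity solution of
\eqref{FB} for every minimizer $u$.
\end{lem}

\begin{proof}
Fix a cutoff $\psi\ge0$ with $\psi(0)>0$. If $aU_0(x_n,y)$ is a minimizer and
$a>0$, then $\ell(e_n)=0$ reads $a^2I=\int\psi(x',0,0)\,dx'>0$, with $I$
independent of $a$. This determines $a$, and we call its value $\kappa$.

Suppose that a multiple of a comparison function touches $u$ at a common free
boundary point, say at $0$ with normal $e_n$. Then $F(u)$ has a tangent ball on
one side, and Proposition \ref{basic}(c) gives $u=aU_0+o(|X|^{1/2})$. By Lemma
\ref{compact}, $aU_0$ is a minimizer and $a>0$. Hence $a=\kappa$, and no
comparison subsolution (supersolution) touches $u/\kappa$ from below (above).
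\end{proof}

\section{Comparison with Translates and Minimal Cones}

Both parts of Theorem \ref{thm1} come from the next lemma. It says that
$(u-u^e)^+$ almost gives equality in \eqref{cap}.

\begin{lem}\label{key}
Let $u$ be a minimizer and let $u^e$ be as in \eqref{inner}. Set
$$z:=(u-u^e)^+,\qquad A:=\{x\in\R^n:\ u(x)>0=u^e(x)\}.$$
Then $z=u$ on $A\cup Z(u)$, and
$$\cD(z)\le|A|+2|e|^2\int|\nabla u|^2|\nabla\psi|^2.$$
\end{lem}

\begin{proof}
The first claim is clear. The energies of $\min(u,u^e)=u-z$ and $\max(u,u^e)$
add up to $E(u)+E(u^e)$, and the second one is at least $E(u)$. So
$E(u-z)\le E(u^e)$. By \eqref{orth}, $E(u-z)=E(u)+\cD(z)-|A|$. Now use
\eqref{inner}.
\end{proof}

\begin{prop}\label{measure}
If $u$ is a minimizer in $B_4$ and $0\in F(u)$, then
$$\cH^{n-1}(F(u)\cap\cB_{1/2})\le C.$$
\end{prop}

\begin{proof}
Take cutoffs $\psi$ in $B_{3/2}$ and $\eta$ in $B_2$, with $\psi=1$ on $B_1$ and
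$\eta=1$ on $B_{3/2}$. Let $s:=|e|>0$ be small, and let $z,A$ be as in Lemma
\ref{key}. The function
\begin{equation}\label{competitor}
\phi:=(1-s)z+s\eta u
\end{equation}
agrees with $u$ on $A\cup Z(u)$. By \eqref{orth},
$\int\nabla z\cdot\nabla(\eta u)=\int\nabla z\cdot\nabla u=0$. So \eqref{cap}
and Lemmas \ref{key} and \ref{holder} give
$$|A|\le(1-s)^2\cD(z)+s^2\cD(\eta u)\le(1-s)|A|+Cs^2,$$
that is, $|A|\le Cs$. As $u^e(x+e)=u(x)$ for $x\in\cB_1$, we have shown that
\begin{equation}\label{bv}
|\{x\in\cB_1:\ u(x)=0<u(x+e)\}|\le C|e|.
\end{equation}

For small $r$, take a maximal family of disjoint balls of radius $r$ centered on
$F(u)\cap\cB_{1/2}$, and let $N$ be their number. Consider the pairs
$(x,\tilde x)\in\cB_1\times\R^n$ with $|x-\tilde x|<2r$ and
$u(x)=0<u(\tilde x)$. By \eqref{bv} they form a set of measure at most
$Cr^{n+1}$. By Lemma \ref{nondeg}(b) each ball contributes at least $cr^{2n}$.
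Hence $N\le Cr^{1-n}$. The doubled balls cover $F(u)\cap\cB_{1/2}$, and we let
$r\to0$.
\end{proof}

Next we take for $\psi$ a logarithmic cutoff, as in \cite{DS2}.

\begin{prop}\label{cones}
Let $U$ be a minimal cone which is invariant under translations along a subspace
of $\R^n$ of dimension at least $n-2$. Then $Z:=Z(U)$ is a half-space.
\end{prop}

\begin{proof}
For $n=1$ this follows from Lemma \ref{nondeg}(b). For $n>2$ write
$U=U'(x_1,x_2,y)$. Let $w-U'\in H^1_0(G)$ with $G\Subset\R^3$, and compare $U$
with $U'+\chi(x_3,\dots,x_n)(w-U')$, where $\chi$ is a cutoff between the radii
$R$ and $R+1$. This gives $R^{n-2}(E(U',G)-E(w,G))\le O(R^{n-3})$ as
$R\to\infty$. So $U'$ is a minimal cone, and we may assume $n=2$.

Fix $e\in\R^2$. Let $\psi$ equal $1$ in $B_R$, $2-\log|X|/\log R$ in
$B_{R^2}\setminus B_R$, and $0$ elsewhere. By homogeneity,
$\int|\nabla U|^2|\nabla\psi|^2=O(1/\log R)$. For
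$\zeta\in C_c^\infty(\{y>0\})$, Lemma \ref{key} and \eqref{cap} give
$$\cD(z)\le\cD(z+\zeta)+O(1/\log R).$$
For large $R$, the function $z$ equals $z_\infty:=(U-U(\cdot-e))^+$ near the
support of $\zeta$. Hence $2\int\nabla z_\infty\cdot\nabla\zeta+\cD(\zeta)\ge0$
for all $\zeta$, and $z_\infty$ is harmonic in $\{y>0\}$. It is therefore either
zero or positive there, so $U$ and $U(\cdot-e)$ are ordered. In particular
$Z+e\subset Z$ or $Z-e\subset Z$.

The set $K=\{e:Z+e\subset Z\}$ is a closed convex cone with
$K\cup(-K)=\R^2$ and $K\subset Z\ne\R^2$. Thus $K$ is a half-plane. If $Z$
contained a point $x\notin K$, it would contain $x+K$, which is a neighborhood
of $0\in F(U)$. So $Z=K$.
\end{proof}

Let $\Sigma_u$ be the set of points of $F(u)$ that have no neighborhood in which
$F(u)$ is a $C^{2,\alpha}$ surface for all $\alpha<1$. It remains to run
Federer's dimension reduction. We use two standard properties of the Hausdorff
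content $\cH^s_\infty$ (see \cite[Chapter 11]{G}). It has the same null sets as
$\cH^s$, and for every $S\subset\R^n$
\begin{equation}\label{dens}
\limsup_{r\to0}r^{-s}\cH^s_\infty(S\cap\cB_r(x))>0
\quad\text{for $\cH^s$-a.e.\ }x\in S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertion is Proposition \ref{measure}, rescaled.

Let $u_k\to u$ as in Lemma \ref{compact}. We claim that if $x_k\in\Sigma_{u_k}$
and $x_k\to x$, then $x\in\Sigma_u$. Otherwise $F(u)$ is smooth near $x$, and by
Lemma \ref{nondeg}(b) $u$ vanishes on exactly one side of it. By Lemmas
\ref{compact} and \ref{visc}, Theorem \ref{flat}(a) then applies to $u_k/\kappa$
in a fixed small ball about $x$ for all large $k$, a contradiction. Thus any
open cover of $\Sigma_u\cap\overline{\cB_1}$ covers
$\Sigma_{u_k}\cap\overline{\cB_1}$ for large $k$, and
$$\cH^s_\infty(\Sigma_u\cap\overline{\cB_1})\ge
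\limsup\cH^s_\infty(\Sigma_{u_k}\cap\overline{\cB_1}).$$
By \eqref{dens} and Lemma \ref{weiss}, at $\cH^s$-a.e.\ singular point of any
minimizer some blow-up is a minimal cone $U$ with $\cH^s(\Sigma_U)>0$.

Now suppose that $\cH^s(\Sigma_u)>0$ with $s>n-3$. Among the minimal cones with
$\cH^s(\Sigma_U)>0$, choose one that is invariant along a subspace
$W\subset\R^n$ of the largest possible dimension. Proposition \ref{cones} gives
$\dim W\le n-3$, so $\cH^s(W)=0$. Hence $U$ has a blow-up $\tilde U$ at some
$x_0\notin W$ with $\cH^s(\Sigma_{\tilde U})>0$. This cone is invariant along
$W$. It is also invariant along $x_0$, as we see by letting $r\to0$ in Euler's
identity $(x_0+rX)\cdot\nabla U_{x_0,r}=\frac r2U_{x_0,r}$. This contradicts the
choice of $W$.
\end{proof}

\section{Lipschitz Free Boundaries}

We now prove Theorem \ref{thm2}, using only Section 2. We assume $n\ge2$, since
for $n=1$ there is nothing to prove. In this section constants may also depend
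on $L$.

For $0<R\le\infty$, let $\cS_L(R)$ be the class of viscosity solutions $u$ in
$B_R$ such that
$$Z(u)=\{x\in\cB_R:\ x_n\le g(x')\}$$
for some $L$-Lipschitz function $g:\R^{n-1}\to\R$ with $g(0)=0$. We write
$g,g_k$ for the functions associated with $u,u_k$.

Theorem \ref{flat}(a) has the following form in this class. Let
$\rho=\frac14(1+L^2)^{-1/2}$. If $u\in\cS_L(1)$ and $p\in\R^{n-1}$, then
\begin{equation}\label{flatg}
\max_{|x'|\le1}|g(x')-p\cdot x'|\le\bar\eps\quad\Longrightarrow\quad
\|g\|_{C^{2,\alpha}(\{|x'|\le\rho\})}\le C(n,L,\alpha).
\end{equation}
Indeed, the theorem applies in the direction of $(-p,1)$. The estimate passes to
$g$ by the implicit function theorem, because $\nu\cdot e_n\ge(1+L^2)^{-1/2}$.

We begin with compactness, which is obtained as in \cite{DS2}.

\begin{lem}\label{lipcompact}
Each $u\in\cS_L(R)$ satisfies $[u]_{C^{1/2}(B_{R/2})}\le C$. If
$u_k\in\cS_L(R_k)$ and $R_k\to\infty$, then along a subsequence $u_k\to u$ and
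$g_k\to g$ locally uniformly, with $u\in\cS_L(\infty)$.
\end{lem}

\begin{proof}
For the first claim we may take $R=2$. The segment from $e_n/2$ to $e_{n+1}$
stays at distance at least $c$ from $Z(u)$. So $u(e_{n+1})\le Cu(e_n/2)$ by the
Harnack inequality, and Proposition \ref{basic}(a) gives the bound.

Next we show that $\sup_{B_3}u\ge c$ when $R\ge4$. In the coordinates
$|x|+iy=\cosh(\xi+i\theta)$, $\xi\ge0$, consider the classical potential of a
disc,
$$Q(X)=\int_0^\xi(\cosh t)^{1-n}\,dt.$$
It vanishes on $\overline{\cB_1}$, is positive and harmonic elsewhere, and
$Q(x)\sim\sqrt{2(|x|-1)}$ as $|x|\downarrow1$. Let $d=\dist(-e_n,F(u))\in[c,1]$.
Then $v=\frac12d^{1/2}Q((X+e_n)/d)$ is a comparison supersolution, and $v\ge c$
on $\p B_2(-e_n)$. The function $u$ is subharmonic and vanishes on $Z(v)$. If
$u\le v$ on that sphere, then $u\le v$ inside, and $v$ touches $u$ from above at
a free boundary point. This is impossible.

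Now pass to a subsequence with $u_k\to u$ and $g_k\to g$. The limit $u\ge0$ is
not identically zero, vanishes on $\{x_n\le g(x'),\,y=0\}$, and is harmonic in
the connected complement of this set. So it is positive there, and Proposition
\ref{basic}(b) applies.
\end{proof}

\begin{lem}\label{monotone}
Let $u\in\cS_L(\infty)$, and let $\tau\in\R^n$ satisfy $\tau_n\ge L|\tau'|$.
Then $u(\cdot+\tau)\ge u$.
\end{lem}

\begin{proof}
Since $Z(u)-\tau\subset Z(u)$, both functions are harmonic outside $Z(u)$. So
$w=(u-u(\cdot+\tau))^+$, which vanishes on $Z(u)$, is subharmonic in $\R^{n+1}$.
By Lemma \ref{lipcompact}, $m:=\sup w$ is finite. Let $h$ be the Poisson
integral, extended evenly in $y$, of the characteristic function of the cone
$\{x_n\le-L|x'|\}\subset Z(u)$. The maximum principle in each half-space gives
$w\le m(1-h)$. As $h$ is homogeneous of degree $0$, its average over $B_R$ is a
number $\theta>0$ independent of $R$. Averaging $w$ over $B_R(X)$ and letting
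$R\to\infty$, we get $w(X)\le(1-\theta)m$ for every $X$. Thus $m=0$.
\end{proof}

\begin{lem}\label{rigid}
Let $u\in\cS_L(\infty)$ with $L>0$. If $g$ is $C^1$ near $0$ and
$|\nabla g(0)|=L$, then $g$ is linear.
\end{lem}

\begin{proof}
Write $\nabla g(0)=L\omega$. The unit vector $\tau=(\omega,L)/\sqrt{1+L^2}$ is
tangent to $F(u)$ at $0$. By Lemma \ref{monotone}, $\p_\tau u$ is a non-negative
harmonic function in $\{y>0\}$. Suppose it is positive. Hopf's barrier in the
balls $B_2(x+2e_{n+1})$, $x\in\cB_1$, gives $\delta>0$ such that
$\p_\tau u\ge\delta y$ in $\cB_1\times(0,1)$. Then for $r<1$
$$u(re_{n+1}+r\tau)-u(re_{n+1}-r\tau)\ge2\delta r^2,$$
which contradicts Corollary \ref{sym}. So $\p_\tau u\equiv0$ in $\{y>0\}$, and
by continuity $Z(u)$ is invariant along $\tau$. This means that
$\p_\omega g\equiv L$. Since $|\nabla g|\le L$, we conclude that
$\nabla g=L\omega$ a.e.
\end{proof}

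The main step is to reduce to this situation by a choice of scale.

\begin{prop}[Liouville theorem]\label{liouville}
If $u\in\cS_L(\infty)$, then $g$ is linear.
\end{prop}

\begin{proof}
Suppose not. We may take $L=\|\nabla g\|_{L^\infty}>0$. Choose points $q_k$ of
differentiability of $g$ such that $p_k:=\nabla g(q_k)\to p$ with $|p|=L$. The
rescaling of $u$ by a factor $r$ about $(q_k,g(q_k))$ belongs to
$\cS_L(\infty)$, and its free boundary is the graph of
$$g_{k,r}(x'):=\frac{g(q_k+rx')-g(q_k)}r.$$
The function
$$\beta_k(r):=\max_{|x'|\le1}|g_{k,r}(x')-p_k\cdot x'|$$
is continuous and tends to $0$ as $r\to0$. If $\beta_k(r)\le\bar\eps$ for all
$r$, then \eqref{flatg} gives $|D^2g|\le C/r$ in $\{|x'-q_k|\le\rho r\}$ for all
$r$, and $g$ is linear. So there is $r_k>0$ with
$$\beta_k(r_k)=\bar\eps.$$
By Lemma \ref{lipcompact}, a subsequence of $g_{k,r_k}$ converges locally
uniformly to the function $g_*$ of some $u_*\in\cS_L(\infty)$, and
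\begin{equation}\label{notflat}
\max_{|x'|\le1}|g_*(x')-p\cdot x'|=\bar\eps.
\end{equation}
By \eqref{flatg} the convergence is in $C^2$ near $0$, so $\nabla g_*(0)=p$.
Lemma \ref{rigid} now gives $g_*(x')=p\cdot x'$, which contradicts
\eqref{notflat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First, there is $r_0=r_0(n,L)\in(0,1]$ such that for each $u\in\cS_L(1)$ the
rescaling $u_{0,r_0}$ satisfies the hypothesis of \eqref{flatg} for some $p$.
Otherwise take a counterexample for each $r_0=1/k$. The rescalings belong to
$\cS_L(k)$. By Lemma \ref{lipcompact} and Proposition \ref{liouville}, a
subsequence of their functions $g_k$ converges locally uniformly to a linear
function, a contradiction.

Now let $u$ be as in the theorem, $x_0\in F(u)\cap B_{1/2}$, and
$\sigma=1/(2L+4)$. The graph $F(u)$ divides the cylinder
$$x_0+\{|x'|<\sigma,\ |x_n|<(L+1)\sigma\}\subset\cB_1$$
into two connected parts. On each of them $u$ is either positive or identically
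zero, and it is positive on at least one. Suppose it is positive on both. Then
$Z(u)\cap B_\sigma(x_0)$ has finite $\cH^{n-1}$ measure, so it is removable for
bounded harmonic functions in $\R^{n+1}$. Thus $u$ is harmonic near $x_0$, and
$u(x_0)=0$ violates the strong maximum principle.

Therefore $u_{x_0,\sigma}\in\cS_L(1)$, possibly after a reflection in $x_n$. By
the first paragraph, \eqref{flatg} applies to $u_{x_0,\sigma r_0}$. It bounds
the $C^{2,\alpha}$ norm of the graph over $\{|x'-x_0'|\le\rho\sigma r_0\}$ by
$C(n,L,\alpha)$. Since $x_0$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
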